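# Exact amplitude relations for Witten–Sander clusters and for diffusion-limited aggregation in a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hastings–Levitov formulation of diffusion-limited aggregation (DLA), the amplitude of the third moment of the harmonic measure of a circular cluster fixes the fractal dimension $D$. This relation has had no counterpart for the original model of sticking spheres, and in a cylinder it gives $D$ only through a comparison of different particle sizes. We address both limitations. For Witten–Sander clusters in any spatial dimension, we find an amplitude, computable from a single snapshot, that tends to $1/D$ if and only if the capacity radius scales with exponent $1/D$. For Hastings–Levitov growth in a cylinder, unregularized and with arbitrarily weak polydispersity, we prove that there is a unique steady state. We then derive a sum rule giving the effective dimension from correlations of the third moment in a single run. Neither result involves an expansion in the particle size.

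## I. Introduction

Very little is known exactly about the growth model of Witten and Sander [1]. Kesten bounded the radius of the cluster [2], but even the existence of a fractal dimension is unproved. One of the few exact links between its exponents is Halsey's electrostatic law $\tau(3)=D$, which ties the third moment of the growth probabilities to the growth of the capacity [3]. Losev and Smirnov used this mechanism rigorously, up to multiplicative constants, to bound the radius of lattice clusters [4].

The conformal formulation of Hastings and Levitov (HL) [5] also fixes the constant. Davidovitch *et al.* pointed this out for circular clusters [6]. Halsey recently developed the amplitude relation and extended it to a cylinder [7]. For the map $w_n$ of a circular cluster it reads

$$
a\lambda_0\,n\;\mathbb E\int_0^{2\pi}\frac{d\theta}{2\pi}\,|w_n'(e^{i\theta})|^{-2}\longrightarrow\frac1D , \tag{1}
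$$

where $\lambda_0$ sets the particle area and $a$ the particle shape. Equation (1) is an ensemble average, derived at lowest order in $\lambda_0$ from an assumed scaling law.

Reference [7] identifies two further limitations. For sticking spheres, the third moment comes with an unknown microscopic factor, so no universal amplitude results. In a cylinder, the amplitude gives only the front velocity, and $D$ must be fitted from runs at several values of $\lambda_0$.

The cylinder relation also presupposes a steady state. On the lattice, one follows from the occasional completion of a full row, which erases the past. The HL map has no such exact regeneration. Marchetti *et al.* gave numerical evidence for a unique steady state in cylindrical DLA [8]. Rigorous work on HL growth has mostly concerned regularized models [9] or particles whose size is not corrected for the map [10].

We first define the models. Section III gives a universal amplitude for sticking spheres in every dimension, and Sec. IV gives a sum rule for the dimension in a cylinder. Section V contains the proofs. No simulations are reported.

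Some of our tools are borrowed. The martingale of Sec. III is a stochastic form of Richardson's conservation laws [11]. Similar martingales are standard for internal DLA [12], and Ball *et al.* used the underlying identity, at the seed, to measure the capacity radius [13]. The differentiation in Sec. IV is the Gaussian response, or likelihood-ratio, formula [14]. The proof of uniqueness uses the idea of asymptotic coupling [15]. The main new work lies in the estimates on the unregularized map that make these last two tools applicable.

## II. Models and Measures

In the Witten–Sander model, spheres of unit diameter in $\mathbb R^d$, $d\ge2$, diffuse in from infinity and stick on contact. Let $x_1,\dots,x_n$ be their centers, and let $K_n$ be the union of the closed unit balls about these points. The next center is distributed according to the harmonic measure $\omega_n$ of $K_n$, which is its equilibrium charge distribution.

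Put $G(r)=-\log r$ for $d=2$ and $G(r)=r^{2-d}$ for $d\ge3$. The equilibrium potential is constant on a conductor, so

$$
\int G(|x-x_j|)\,d\omega_n(x)=G(R_n),\qquad j=1,\dots,n. \tag{2}
$$

This defines the capacity radius $R_n$, which is nondecreasing in $n$. As in Ref. [7], the dimension $D$ refers to the scaling of $R_n$. In the plane, $R_n$ is comparable to the diameter of the cluster. For $d\ge3$, subadditivity of capacity gives $R_n^{d-2}\le n$.

For HL growth in a cylinder, let $u=x+iy$ range over the upper half-plane, with $x$ periodic modulo $2\pi$. In these coordinates the bump map of Refs. [5–7] is

$$
h_\lambda(u)=(1-a)u+aS_\lambda(u),\qquad \cos\frac{S_\lambda(u)}2=\sqrt{1+\lambda}\,\cos\frac u2 . \tag{3}
$$

Here $0<a<1$, and the branch is fixed by $S_\lambda(u)=u+i\log(1+\lambda)+o(1)$ as $y\to\infty$. The cluster map evolves by

$$
v_n=v_{n-1}\circ h_n,\qquad h_n(u)=\theta_n+h_{\lambda_n}(u-\theta_n),\qquad
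\lambda_n=\frac{\lambda_0\,e^{\sigma\xi_n}}{|v_{n-1}'(\theta_n)|^{2}} . \tag{4}
$$

The $\theta_n$ are uniform on $[0,2\pi)$, the $\xi_n$ are standard Gaussians, and all are independent. The case $\sigma=0$ is the model of Ref. [7]. For $\sigma>0$ the nominal particle areas have a log-normal spread. The derivative in (4) is taken on the boundary itself, and there is no cutoff on $\lambda_n$.

The seed may be flat, $v_0(u)=u$. More generally, $v_0$ may be any univalent map such that $v_0(u)-u$ is periodic with a limit as $y\to\infty$, and $v_0$ continues analytically across the real axis with $v_0'\neq0$.

Particle $n$ raises the effective height by exactly $\Delta_n=a\log(1+\lambda_n)$. We write $H_n=\Delta_1+\dots+\Delta_n$. The third-moment amplitude is

$$
X_n=\int_0^{2\pi}\frac{dx}{2\pi}\,|v_n'(x)|^{-2}. \tag{5}
$$

## III. Capacity Scaling

The change of $R_n$ in one step depends on how the new sphere sits among its neighbors. This is the origin of the non-universal factor. We therefore look for another length whose mean increment is known exactly.

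Define the pair radius $r_n$ through the Coulomb energy of the particles,

$$
G(r_n)=\binom n2^{-1}\sum_{j<k\le n}G(|x_j-x_k|). \tag{6}
$$

In the plane, $r_n$ is the geometric mean of the interparticle distances. By (2), the energy $Z_n=\sum_{j\le n}G(|x_{n+1}-x_j|)$ added by the next particle has conditional mean $nG(R_n)$, whatever the local geometry. Now set

$$
\Theta_n=2\log\frac{R_n}{r_n}\quad(d=2),\qquad
\Theta_n=\frac2{d-2}\left[1-\Big(\frac{r_n}{R_n}\Big)^{d-2}\right]\quad(d\ge3). \tag{7}
$$

For $d=2$ we obtain, for every $n\ge2$ and every cluster,

$$
(n+1)\,\mathbb E\big[\log r_{n+1}-\log r_n\,\big|\,x_1,\dots,x_n\big]=\Theta_n . \tag{8}
$$

Thus $\Theta_n$ is an instantaneous inverse dimension, and it depends only on the unordered set of particles.

**Theorem 1.** *For each $d\ge2$, with probability one, the following hold for every $0<D<\infty$.*

*(a) $\Theta_n\to1/D$ if and only if $R_{\lfloor tn\rfloor}/R_n\to t^{1/D}$ for all $t>0$.*

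*(b) If only $\log R_n/\log n\to1/D$, then still $(\log n)^{-1}\sum_{k=2}^n\Theta_k/(k+1)\to1/D$.*

*For $d=2$ one has, with no scaling hypothesis,*

$$
\Theta_n=\frac{2}{n(n-1)}\sum_{k=1}^{n-1}k(k+1)\log\frac{R_{k+1}}{R_k}+O\big(n^{-1/2}\log^{3/2}n\big) \tag{9}
$$

*almost surely, and the remainder has mean exactly zero.*

Equation (9) makes the connection with the third moment. The quantity $k\,\mathbb E\log(R_{k+1}/R_k)$ is what the left side of (1) approximates in the HL model. For spheres, it is the third-moment amplitude including its unknown microscopic factor. Its weighted average, factor and all, can therefore be read off from the final shape.

Under the scaling in (a), the planar result is the universal ratio $r_n/R_n\to e^{-1/(2D)}$. As a check, a uniform disk has $r=e^{-1/4}R$, and a uniform ball in $d=3$ has $r=5R/6$. Formula (7) returns $D=2$ and $D=3$, respectively.

## IV. Cylindrical Geometry

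In a cylinder the dimension appears in the velocity $V=\lim H_n/n$, through $V\propto\lambda_0^{D/2}$. At lowest order, $V$ is proportional to $\lambda_0\langle X\rangle$, where brackets denote a steady-state average. The slopes to be determined are therefore

$$
D_X(\lambda_0)=2\,\frac{d\log(\lambda_0\langle X\rangle)}{d\log\lambda_0},\qquad
D_V(\lambda_0)=2\,\frac{d\log V}{d\log\lambda_0}. \tag{10}
$$

The first is the slope of the harmonic-measure sum fitted in Ref. [7]. The second is its counterpart to all orders in $\lambda_0$.

These slopes play the same role as the left side of (1). If $D_V$ has a limit $D$ as $\lambda_0\to0$, then $V=\lambda_0^{D/2+o(1)}$. Conversely, that scaling forces the average of $D_V$ over $\log\lambda_0$ to tend to $D$.

Let $\sigma>0$, $m=\log\lambda_0$, and $Y_n=X_n$ or $\Delta_n$. Then $Y_n$ depends on $m$ and the $\xi_k$ only through the combinations $m+\sigma\xi_k$. Differentiating their Gaussian density gives

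$$
\frac{d}{dm}\,\mathbb E Y_n=\frac1\sigma\sum_{j=0}^{n-1}\mathbb E[\xi_{n-j}Y_n]. \tag{11}
$$

This is legitimate because $|v_n'|\ge(1-a)^n\inf|v_0'|$, as shown below, so that $Y_n\le C_n(1+|m+\sigma\xi_n|)$. The difficulty is the limit $n\to\infty$, which requires the cluster to forget the size of each particle sufficiently fast.

**Theorem 2.** *Fix $0<a<1$, $\lambda_0>0$ and $\sigma>0$.*

*(a) The law of the sequence $(\theta_{n+j},\lambda_{n+j})_{j\ge1}$ converges in total variation, as $n\to\infty$, to a stationary law that does not depend on the seed.*

*(b) For each $j\ge0$, the expectations of $X_n$, $\Delta_n$, $\xi_nX_{n+j}$ and $\xi_n\Delta_{n+j}$ have finite limits $\langle\cdot\rangle$, independent of the seed. These are also the almost sure time averages along one run. In particular, $H_n/n\to V=\langle\Delta\rangle>0$.*

*(c) $\langle X\rangle$ and $V$ are continuously differentiable in $\lambda_0$, and*

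$$
\boxed{\;D_X=2+\frac{2}{\sigma\langle X\rangle}\sum_{j=0}^\infty\langle\xi_nX_{n+j}\rangle,\qquad
D_V=\frac{2}{\sigma V}\sum_{j=0}^\infty\langle\xi_n\Delta_{n+j}\rangle.\;} \tag{12}
$$

*The terms of both series are bounded by $Ce^{-c\log^2(1+j)}$.*

Everything on the right of (12) is measured at a single value of $\lambda_0$. The codimension $2-D_X$ is the normalized, time-integrated anticorrelation between the size of one particle and the later third moment.

The width $\sigma$ may be arbitrarily small, but we do not prove Theorem 2 at $\sigma=0$. Lemmas 1 and 2 below do cover $\sigma=0$, and show that in the model of Ref. [7] all moments of $X_n$ are bounded uniformly in time. We also do not prove that the scaling exponent $D$ exists, or that $D_X-D_V\to0$ as $\lambda_0\to0$. Each identity in (12) is exact on its own.

## V. Convergence Results

### A. Circular Geometry

We prove Theorem 1. Define $\bar r_n$ by

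$$
G(\bar r_n)=\binom n2^{-1}\sum_{k<n}kG(R_k),
$$

and let $\bar\Theta_n$ be (7) with $\bar r_n$ in place of $r_n$. Monotonicity of $R_n$ gives $\bar r_n\le R_n$. By (2),

$$
M_n=\binom n2\,[G(r_n)-G(\bar r_n)]=\sum_{k<n}[Z_k-kG(R_k)]
$$

is a martingale with mean zero.

For $d=2$, we have $1\le|x_{k+1}-x_j|\le k$, so the $k$th increment is at most $k\log k$ in modulus. Azuma's inequality and the Borel–Cantelli lemma give $M_n=O(n^{3/2}\log^{3/2}n)$ almost surely. Summation by parts shows that $\bar\Theta_n$ is the sum in (9), which proves (9).

For $d\ge3$, the centers are at least a unit distance apart, so $0\le Z_k\le B=Cn^{2/d}$ for $k<n$. Also $T_n=\sum_{k<n}kG(R_k)\ge n-1$. By convexity, the conditional mean of $e^{tZ_k/B}$ is at most $\exp[(e^t-1)kG(R_k)/B]$. The resulting supermartingales, with $t=\pm\epsilon/2$ and $0<\epsilon\le1$, give

$$
\mathbb P(|M_n|\ge\epsilon T_n)\le2e^{-\epsilon^2(n-1)/4B}.
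$$

Hence $G(r_n)/G(\bar r_n)=1+O(n^{1/d-1/2}\log^{1/2}n)$ almost surely.

In every dimension, then, $\Theta_n-\bar\Theta_n\to0$. The rest is deterministic. The definition of $\bar r_n$ gives

$$
\log\bar r_{n+1}-\log\bar r_n=\frac{\bar\Theta_n}{n+1}+O(n^{-2}), \tag{13}
$$

with no remainder for $d=2$.

Suppose $\bar\Theta_n\to1/D$. By (13), $\bar r_{\lfloor tn\rfloor}/\bar r_n\to t^{1/D}$. For $d\ge3$, the bound $\bar r_n^{\,d-2}\le n$ then forces $(d-2)/D\le1$. So by (7) the ratio $\bar r_n/R_n$ has a positive limit, and $R_n$ scales as claimed.

Conversely, suppose $R_{\lfloor tn\rfloor}/R_n\to t^{1/D}$. Again $(d-2)/D\le1$. Potter's bound [16] states that $R_n/R_k\le C_\epsilon(n/k)^{1/D+\epsilon}$ for $k\le n$. It permits dominated convergence in the sum defining $\bar r_n$:

$$
\log\frac{R_n}{\bar r_n}\to-\frac2D\int_0^1t\log t\,dt=\frac1{2D}\qquad(d=2),
$$

$$
\Big(\frac{R_n}{\bar r_n}\Big)^{d-2}\to\int_0^12t^{1-(d-2)/D}dt=\frac{2D}{2D-d+2}\qquad(d\ge3).
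$$

Both say that $\bar\Theta_n\to1/D$, which proves (a).

Finally, inserting $R_k=k^{1/D+o(1)}$ in the same sum gives $\bar r_n=n^{1/D+o(1)}$. Summing (13) proves (b). ∎

### B. Cylindrical Geometry

From now on $\int$ denotes the average over one period of the real axis. Constants $C,c>0$ may depend on $a$, $\sigma$, the seed and the order of a moment. They do not depend on time, and they are uniform for $\lambda_0$ in compact subsets of $(0,\infty)$.

We use three consequences of Koebe's growth and distortion theorems [17]. Let $\phi$ be univalent in the upper half-plane, with $\phi(u)-u$ periodic and convergent as $y\to\infty$. Then $e^{i\phi}$ is a univalent function of $\zeta=e^{iu}$ in the unit disk, and the following hold.

* **(K1)** $\tanh(y/2)\le|\phi'(x+iy)|\le\coth(y/2)$.
* **(K2)** $|\phi'(x+iy)|/y$ is nonincreasing in $y$. Also, $|\phi'|$ changes by a bounded factor over a bounded hyperbolic distance.
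* **(K3)** If $\operatorname{Im}\phi>0$ and $\operatorname{Im}\phi-y\to\Delta$, then $\sinh(\operatorname{Im}\phi/2)\ge e^{\Delta/2}\sinh(y/2)$.

The last is Pick's inequality. It follows from the growth theorem applied to a rotated Koebe function composed with $e^{i\phi}$.

Write $b=\sin(\beta/2)=\sqrt{\lambda/(1+\lambda)}$, with $0<\beta<\pi$. Differentiating (3) gives

$$
S_\lambda'(u)^2=\frac{\sin^2(u/2)}{\sin^2(u/2)-b^2}=\frac{(1-\zeta)^2}{(1-e^{i\beta}\zeta)(1-e^{-i\beta}\zeta)}. \tag{14}
$$

This is never zero or negative for $y>0$, so $\operatorname{Re}S_\lambda'>0$ and $\operatorname{Re}h_\lambda'\ge1-a$. Hence $h_\lambda$ is univalent, and $|v_n'|\ge(1-a)^n\inf|v_0'|$.

For a periodic harmonic function $f=\operatorname{Re}\sum_{k\ge1}c_k\zeta^k$, define

$$
\|f\|_*^2=\frac2\pi\int_0^{2\pi}\!dx\int_0^\infty\!dy\,|\nabla f|^2\sinh\frac y2=\frac12\sum_{k\ge1}\frac{16k^2}{16k^2-1}|c_k|^2 .
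$$

Thus $\int f^2\le\|f\|_*^2\le\frac{16}{15}\int f^2$. Finally, set

$$
\psi_n=\log|v_n'|,\qquad X_n^{(s)}=\int|v_n'|^{-s},\qquad N_n(x)=\sup_{y>0}|v_n'(x+iy)|^{-1},
$$

$$
W_n=\sum_{k=0}^ne^{-(H_n-H_k)/4}=e^{-\Delta_n/4}W_{n-1}+1 .
$$

The variable $W_n$ counts the particles that have not yet been screened. Our first step is to show that it controls the map, for any sequence of bump positions and sizes.

**Lemma 1.** *For $s\ge1$ and $f$ as above,*

$$
X_n^{(s)}\le e^{-\Delta_n}X_{n-1}^{(s)}+C\,N_{n-1}(\theta_n)^{s-1}, \tag{15}
$$

$$
\|f\circ h_n\|_*\le e^{-\Delta_n/4}\|f\|_* , \tag{16}
$$

$$
X_n^{(1)}+\|\psi_n\|_*\le CW_n . \tag{17}
$$

*Proof.* Take $\theta_n=0$, write $v=v_{n-1}$, and drop the other indices.

For $\beta<|x|\le\pi$, the map $h$ is real and increasing, and (14) gives

$$
h'\ge1-a+a\sqrt{1+\lambda}\ge e^{\Delta/2}.
$$

After the substitution $x\mapsto h(x)$, this range contributes at most $e^{-(s+1)\Delta/2}X^{(s)}_{n-1}\le e^{-\Delta}X^{(s)}_{n-1}$ to $X_n^{(s)}$.

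For $|x|<\beta$, put $\kappa=[b^2-\sin^2(x/2)]^{1/2}$. Then $h(x)=(1-a)x+iy$, where

$$
\sinh\frac y{2a}=\sqrt{1+\lambda}\,\kappa,\qquad |h'|^2=(1-a)^2+\frac{a^2\sin^2(x/2)}{\kappa^2}.
$$

So $y\ge a\kappa$ and $\kappa|h'|\ge\min(a,1-a)\,b\ge c\beta$. Together with $|h'|\ge1-a$, this gives

$$
|h'(x)|\min(1,y/\beta)\ge c .
$$

We also have

$$
|v'(h(x))|\ge c\min(1,y/\beta)\,|v'(i\beta)| .
$$

For $y\le\beta$ this follows from (K2). For $y>\beta$ and $\lambda\le1$ it again follows from (K2), because $y\le2\sqrt\lambda\le\sqrt2\,\beta$. For $y>\beta$ and $\lambda>1$ it follows from (K1), because $\beta>\pi/2$.

Multiplying the last two displays, we see that the bump contributes at most $C\beta|v'(i\beta)|^{-s}$. By (K1), $\beta\le C|v'(i\beta)|$, and (15) follows.

For (16), insert (K3) in the definition of $\|f\circ h\|_*^2$ and change variables by the univalent map $h$.

By (14), $|\log|h'||\le C+\frac12\sum_\pm|\log|1-e^{\pm i\beta}\zeta||$. Hence $\|\log|h'|\|_*\le C$, uniformly in $\lambda$. Since $\psi_n=\psi_{n-1}\circ h_n+\log|h_n'|$, we get $\|\psi_n\|_*\le e^{-\Delta_n/4}\|\psi_{n-1}\|_*+C$. Iterating this, and iterating (15) with $s=1$, gives (17). ∎

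In particular, $\psi_n$ has square-integrable boundary values. It vanishes at $y=\infty$, so $\int\psi_n=0$. By (17), the set where $\psi_n<-t$ has measure at most $CW_ne^{-t}$. Writing $\psi^-=\max(-\psi,0)$, we obtain

$$
\int(\psi_n^-)^2\le C\log^2(2W_n),\qquad\int|\psi_n|=2\int\psi_n^-\le C\log(2W_n). \tag{18}
$$

Next we rule out long stretches during which only tiny bumps are added.

**Lemma 2.** *Let $\sigma\ge0$. There is a $j_0$ such that, for all $k\ge0$ and $j\ge j_0$,*

$$
\mathbb P\big(H_{k+j}-H_k\le\sqrt j\,\big)\le2e^{-\sqrt j},\qquad\mathbb P(W_k>2j)\le e^{-\sqrt j/2}. \tag{19}
$$

*Moreover, $\sup_n\mathbb EX_n^{(s)}<\infty$ for every $s>1$.*

*Proof.* Condition on the first $n$ steps. Then

$$
\Delta_{n+1}=a\log\big(1+e^{m+\sigma\xi_{n+1}-2\psi_n(\theta_{n+1})}\big),
$$

and the exponent has mean $m$. By Jensen's inequality, the mean of $\Delta_{n+1}$ is at least $2\delta$, where $\delta=\frac a2\log(1+\lambda_0)$. By (18), its second moment is at most $C\log^2(2W_n)$. The Paley–Zygmund inequality gives

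$$
\mathbb P(\Delta_{n+1}\ge\delta\mid\text{past})\ge c/\log^2(2W_n). \tag{20}
$$

We prove (19) by induction on $k$, with $j_0$ large and independent of $k$. Assume the first bound for all starting times less than $k$; this is vacuous for $k=0$.

Outside an event of probability at most $\sum_{i\ge j}2e^{-\sqrt i}\le e^{-\sqrt j/2}$, we have $H_k-H_{k-i}>\sqrt i$ for all $j\le i\le k$. Then

$$
W_k\le j+\sum_{i\ge j}e^{-\sqrt i/4}\le2j,
$$

which is the second bound at time $k$.

Applying it with $4j$ in place of $j$ gives $\mathbb P(W_k>8j)\le e^{-\sqrt j}$. If $W_k\le8j$, then $W\le9j$ during the next $j$ steps. By (20), the number of these steps with $\Delta\ge\delta$ dominates a binomial variable with success probability $p=c/\log^2(18j)$. By Chernoff's bound, it is less than $pj/2$ with probability at most $e^{-pj/8}\le e^{-\sqrt j}$. Since $\delta pj/2>\sqrt j$, the first bound holds at time $k$.

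For the moments, iterate (15):

$$
X_n^{(s)}\le X_0^{(s)}+C\sum_{k=1}^ne^{-(H_n-H_k)}N_{k-1}(\theta_k)^{s-1}.
$$

The function $1/v_k'$ is bounded and analytic, so the Hardy–Littlewood maximal theorem [18] gives $\int N_k^s\le CX_k^{(s)}$. Let $A_n=\max_{k\le n}\mathbb EX_k^{(s)}$, which is finite. By (19), $\mathbb Ee^{-s(H_n-H_k)}\le Ce^{-\sqrt{n-k}}$. Hölder's inequality therefore yields

$$
A_n\le C+CA_n^{1-1/s}\sum_{j\ge0}e^{-\sqrt j/s}.
$$

Hence $A_n$ is bounded. ∎

It follows that $W_n$, $\|\psi_n\|_*$ and $X_n^{(s)}$ have moments of all orders, bounded uniformly in $n$. So does $\Delta_n\le a\lambda_n$.

We now take $\sigma>0$ and show that the past is forgotten. Let $\varepsilon_t$ stand for any bound of the form $Ce^{-c\log^2(1+t)}$.

Grow $v$ for $k$ steps, and then start a second process $\tilde v$ from the flat seed. At each later step, give both the same angle $\theta$. Given $\theta$ and the past, $\log\lambda$ and $\log\tilde\lambda$ are Gaussian with variance $\sigma^2$, and their means differ by $2|\psi(\theta)-\tilde\psi(\theta)|$. Couple them maximally, and call the step *matched* if $\lambda=\tilde\lambda$. Each process has the correct law, and $\tilde v$ is independent of the first $k$ steps of $v$.

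Put $\rho_t=\|\psi_{k+t}-\tilde\psi_t\|_*$. In a matched step the terms $\log|h'|$ cancel from $\psi-\tilde\psi$, so (16) applies. The total variation distance of the two Gaussians is at most $|\psi(\theta)-\tilde\psi(\theta)|/\sigma$. Therefore

$$
\rho_{t+1}\le e^{-\tilde\Delta_{t+1}/4}\rho_t\ \text{ if step }t+1\text{ is matched},\qquad
\mathbb P(\text{step }t+1\text{ unmatched}\mid\text{past})\le\rho_t/\sigma . \tag{21}
$$

**Lemma 3.** *For every $p\ge1$, $\mathbb E\rho_n^p\le\varepsilon_n$, uniformly in $k$.*

*Proof.* Let $n$ be large and $J=\lceil\log^4n\rceil$. Divide the $n$ coupled steps into $\lfloor n/(J+1)\rfloor$ blocks of length $J+1$, ignoring any remainder.

Suppose that $W,\tilde W\le2J$ at the start of a block. Then $\rho\le CJ$ by (17). By (18), $|\psi|+|\tilde\psi|\le C\log J$ on at least half of the period. For such angles, both Gaussian densities exceed $e^{-C\log^2J}$ on the interval $[\ell,\ell+1]$, where $\ell=(16/a)\log J$.

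So with probability at least $e^{-C\log^2J}$, the first step is matched and has $\log\lambda\ge\ell$. This large common particle reduces $\rho$ to at most $CJ^{-3}$. By (21), the other $J$ steps are then all matched with probability at least $1-CJ^{-2}\ge1/2$. Call the block successful if all this happens. The conditional probability of success is at least $\frac12e^{-C\log^2J}\ge n^{-1/2}$.

We exclude three events.

1. Some block starts with $W>2J$ or $\tilde W>2J$. By (19), this has probability at most $2ne^{-\sqrt J/2}$.
2. The first event fails, but no block is successful. This has probability at most $(1-n^{-1/2})^{\lfloor n/(J+1)\rfloor}$.
3. In some block, $\tilde H$ gains at most $\sqrt J$ during the last $J$ steps. By (19), this has probability at most $2ne^{-\sqrt J}$.

Outside these events, (21) shows that $\rho\le\eta:=e^{-\sqrt J/4}$ at the end of a successful block. From the first time that $\rho\le\eta$, the probability of any unmatched step up to time $n$ is at most $n\eta/\sigma$. If there is none, $\rho$ cannot increase.

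Since $\sqrt J\ge\log^2n$, we conclude that $\eta\le\varepsilon_n$ and $\mathbb P(\rho_n>\eta)\le\varepsilon_n$. All moments of $\rho_n\le C(W_{k+n}+\tilde W_n)$ are bounded, so the Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Theorem 2.* By (21) and Lemma 3, the probability of any unmatched step after coupled time $n$ is at most $\sum_{t\ge n}\varepsilon_t$. This tends to zero uniformly in $k$. The laws in (a) therefore form a Cauchy sequence in total variation. Their limit is shift invariant and equals the limit for the flat seed. This proves (a).

Next we compare observables. The Cauchy–Schwarz inequality gives

$$
|X_{k+t}-\tilde X_t|\le2\rho_t\big(X^{(4)}_{k+t}+\tilde X^{(4)}_t\big)^{1/2}.
$$

In a matched step, $\Delta=\tilde\Delta$ and $|\xi-\tilde\xi|=2|\psi(\theta)-\tilde\psi(\theta)|/\sigma$. Step $t$ is unmatched with probability at most $\varepsilon_t$. Lemma 3 and the uniform moment bounds thus show that the differences of $X$, $\Delta$ and $\xi$ are at most $\varepsilon_t$ in $L^2$. By interpolation with the bounded higher moments, the same holds in every $L^p$.

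Consequently, for each observable $Y$ listed in (b),

$$
\|Y_{k+t}-\tilde Y_t\|_{L^2}\le\varepsilon_t\qquad\text{uniformly in }k. \tag{22}
$$

So $\mathbb EY_n$ converges to a limit independent of the seed, uniformly for $\lambda_0$ in compact sets. We have $V\ge2\delta>0$, and $\langle X\rangle\ge1$ by Jensen's inequality.

Let $Q$ be any variable of mean zero determined by the first $k$ steps. It is independent of $\tilde Y_t$, so (22) gives

$$
|\mathbb E[QY_{k+t}]|=|\mathbb E[Q(Y_{k+t}-\tilde Y_t)]|\le\|Q\|_{L^2}\,\varepsilon_t . \tag{23}
$$

Taking for $Q$ an earlier centered value of $Y$ shows that the covariances of $Y$ are summable. Hence the variance of $Y_1+\dots+Y_n$ is $O(n)$. Chebyshev's inequality and the Borel–Cantelli lemma give almost sure convergence of the time average along the squares $n=i^2$. The sum of $|Y_n|$ between consecutive squares has second moment $O(i^2)$, so it is almost surely $o(i^2)$. This proves (b).

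Finally, take $Q=\xi_{n-j}$ in (23). The $j$th term of (11) is then bounded by $\varepsilon_j$, uniformly in $n$ and locally uniformly in $m$. Each term is continuous in $m$ and, by (22), converges locally uniformly to $\langle\xi_nY_{n+j}\rangle$. Thus both $\mathbb EY_n$ and its derivative converge locally uniformly. The limit is continuously differentiable, with

$$
\frac{d\langle Y\rangle}{d\log\lambda_0}=\frac1\sigma\sum_{j=0}^\infty\langle\xi_nY_{n+j}\rangle .
$$

Substituting $Y=X$ and $Y=\Delta$ in (10) gives (12). ∎
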